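# When Can the C-Index Be Maximized? A Dichotomy for Survival Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The C-index is the usual measure of discrimination for survival predictions, and many learning methods are built to maximize it. We determine when this can be done efficiently. Every smooth survival model with a free intercept falls into one of two classes. In the first, one explicit risk score is optimal in all populations. In the second, maximizing the C-index is NP-hard, even when the survival distribution of every subject is known. The second class also has an exponential gap between statistical and computational limits. A survival tree with unrestricted computation approaches the best C-index at a polynomial rate in the sample size, whereas, under the randomized exponential time hypothesis, no polynomial-time estimator beats a fixed power of the logarithm. The Cox model with smooth time-varying coefficients belongs to the first class if and only if its hazards are proportional.

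## 1. Introduction

A risk score for a time-to-event outcome is commonly judged by how often it ranks two subjects in the order in which they fail. Harrell's C-statistic (Harrell et al., 1982) and its censoring-free version (Uno et al., 2011) estimate this probability. The index is also a training objective, for example in boosting (Chen et al., 2013; Mayr and Schmid, 2014) and in the splitting rules of survival forests (Schmid et al., 2016). Under proportional hazards, the linear predictor is the optimal score. Sun, Chiou and Wang (2020, Remark 2) pointed out that it is unclear how the predictors should be combined otherwise. They therefore guided their survival trees by a time-dependent concordance, ICON, which is maximized by the hazard; see also Gandy and Matcham (2022).

The difficulty is that the relation "tends to fail earlier than" need not be transitive (Steinhaus and Trybuła, 1959). Clémençon and Achab (2017) studied optimal scores when the conditional distribution functions do not cross, and Uematsu and Lee (2015) treated ordinal outcomes. The closest work to ours is Nowak-Vila, Elgui and Robin (2023). They separated the models that admit a score agreeing with all pairwise comparisons from those that contain cycles. For the latter they showed that the optimum can depend on the covariate distribution, and gave a consistent but computationally expensive method.

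Ranking from arbitrary pairwise preferences is the feedback arc set problem, which is NP-hard (Karp, 1972). Duchi, Mackey and Jordan (2013) used this fact in their study of ranking losses. Such arguments choose the preferences freely, so they do not apply to a fixed survival model. In Weibull regression, for instance, a subject is described by two numbers and the preferences are a smooth function of them. It has remained possible that a better algorithm or surrogate loss could maximize the C-index in the models used in practice.

In this article, we rule out this possibility under standard complexity assumptions. We show that a single cycle of three distributions makes the whole model computationally hard. This gives a complete dichotomy, with a first-order criterion separating the two cases. We then show that the hardness limits every estimator, whatever loss it uses, even with one uniformly distributed covariate. Finally, we classify several standard models. For the Cox model with time-varying coefficients, arbitrarily small departures from proportional hazards already give the hard case.

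## 2. Concordance in survival models

### 2.1 Models with a free intercept

Let $T$ be a continuous survival time and $C$ a censoring time, and put $Y=\min(T,C)$ and $\Delta=I(T\le C)$. We take $C$ to be independent of $T$ and the covariate $Z$, with $0<C\le s<\infty$ and $G(t)=P(C\ge t)>0$ for $t<s$.

A *model* is a family of distribution functions $F(\cdot\mid\theta)=1-S(\cdot\mid\theta)$, together with $G$. The parameter $\theta=(a,\xi)$ ranges over $\Theta=\mathbb R\times\Xi$, where $\Xi\subset\mathbb R^{d-1}$ is open and convex. We call $a$ the intercept and $\xi$ the shape. A subject with covariate $z$ has parameter $\theta(z)$. For independent subjects with parameters $\theta$ and $\theta'$, define

$$b(\theta,\theta')=P(Y<Y',\Delta=1)=E\{G(T)^2I(T<T')\},\qquad A(\theta,\theta')=b(\theta,\theta')-b(\theta',\theta).$$

Thus $A(\theta,\theta')>0$ means that the first subject tends to be seen to fail first.

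The population value of Harrell's statistic for a score $g$, with ties counted as one half, is

$$\mathrm{CON}(g)=\frac12+\frac{V(g)}{4\kappa},\qquad V(g)=E\big[\operatorname{sgn}\{g(Z_1)-g(Z_2)\}\,A\{\theta(Z_1),\theta(Z_2)\}\big],\tag{1}$$

where $\kappa=P(Y_1<Y_2,\Delta_1=1)\le 1/2$. The population value of Uno's statistic is obtained by setting $G(t)=I(t\le s)$. We write $\mathrm{CON}^*$ and $V^*$ for the suprema over measurable scores.

Derivatives of $A$ always refer to its first argument. We use the following conditions.

- **(A1)** The function $b$ is positive and twice continuously differentiable on $\Theta\times\Theta$.
- **(A2)** The derivative $\partial_aA(\theta,\theta')$ is positive for all $\theta,\theta'$.
- **(A3)** For all $\theta'$ and $\xi$, the function $a\mapsto A\{(a,\xi),\theta'\}$ takes both signs.
- **(A4)** On each compact subset of $\Theta$, $F(t\mid\theta)$ is uniformly Hölder continuous in $t\in[0,s]$. Moreover, given polynomially many digits of $\theta$, the first $k$ binary digits of $(Y,\Delta)$ can be simulated to within total variation $2^{-k}$ in time polynomial in $k$.

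Conditions (A2) and (A3) say that the intercept raises the risk and can offset any difference in shape. A multiplicative constant in the hazard or in the time scale has this effect. Condition (A4) is needed only in Section 4. Its second part follows by inversion sampling when $F$ and $G$ can be evaluated to $k$ digits in polynomial time.

### 2.2 A criterion for transitivity

We call a model *intransitive* if $A(\theta_1,\theta_2)$, $A(\theta_2,\theta_3)$ and $A(\theta_3,\theta_1)$ are all positive for some $\theta_1,\theta_2,\theta_3$. Otherwise it is *transitive*.

By (A2) and (A3), the equation $A\{(a,\xi),\theta\}=0$ has a unique solution $a=m(\theta,\xi)$. Fix a reference shape $\xi_0$ and let

$$g^*(\theta)=m(\theta,\xi_0).$$

This is the intercept at which a subject of the reference shape is evenly matched with $\theta$.

**Proposition 1 (Criterion for transitivity).** *Under (A1)–(A3), the following are equivalent.*

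1. *The model is transitive.*
2. *Whenever $A(\theta^+,\theta^-)=0$, the vectors $\nabla A(\theta^+,\theta^+)$ and $\nabla A(\theta^+,\theta^-)$ are linearly dependent.*
3. *For all $\theta,\theta'$, $A(\theta,\theta')$ has the sign of $g^*(\theta)-g^*(\theta')$.*

*If $A$ is real analytic and the model is intransitive, every ball in $\Theta$ contains a pair $\theta^+,\theta^-$ violating statement 2.*

The argument is of the kind used for the integrability of preferences in consumer theory (Samuelson, 1950). All proofs are collected in the Supporting Information.

## 3. Maximizing concordance when the model is known

We first remove all statistical uncertainty. A *finite population* is a list of subject types $j$ with rational parameters $\theta_j$ and rational probabilities $\mu_j$. A score assigns a number to each type. The model is fixed and is not part of the input.

**Theorem 1 (Dichotomy).** *Assume (A1)–(A3).*

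*(a) If the model is transitive, then $g^*\{\theta(z)\}$ maximizes $\mathrm{CON}$ for every covariate distribution and every measurable $\theta(\cdot)$.*

*(b) If the model is intransitive, then unless $\mathrm P=\mathrm{NP}$ there is no algorithm that, given a finite population and $\epsilon>0$, finds a score with $\mathrm{CON}(g)\ge\mathrm{CON}^*-\epsilon$ in time polynomial in the input length and $1/\epsilon$.*

*If $A$ is real analytic, (b) remains true when all $\theta_j$ are confined to any fixed ball in $\Theta$.*

Part (b) is proved by encoding a Boolean formula in a population concentrated near a pair $\theta^+,\theta^-$ that violates statement 2 of Proposition 1. Each variable is represented by two evenly matched types, one near each point, and their relative order is its truth value. Each clause is represented by a rare type. The two independent gradients let us tune this type so that its best position in the ranking is available exactly when the clause is satisfied. All scales are polynomial in the size of the formula, which is what permits the statistical conclusion in Section 4.

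**Remark 1.** The proof also applies to an uncensored ordinal outcome with $\operatorname{logit}P(T\le j)=a+\xi_j$, where $0=\xi_1<\xi_2<\cdots$. With three levels of probabilities $\pi_1,\pi_2,\pi_3$, the score $(\pi_1+\pi_2)/(\pi_2+\pi_3)$ is optimal (Uematsu and Lee, 2015). With four levels, consider the three laws with mass $2/5$ at level 1, mass $1/2$ at level 2, and mass $5/6$ at level 3, respectively, and the remaining mass at level 4. They form a cycle, and so do nearby laws with positive probabilities. Optimal ranking is therefore NP-hard with four levels, although the matrix $\{A(\theta_j,\theta_k)\}$ then has rank at most four.

## 4. Concordance-guided trees and the limits of computation

### 4.1 Ordering the terminal nodes

Now let $\theta(\cdot)$ be unknown. For a compact set $\Theta_0\subset\Theta$ and $L>0$, let $\mathcal P(\Theta_0,L)$ contain the distributions in which $Z$ has any law on $[0,1]^p$ and $\theta:[0,1]^p\to\Theta_0$ is $L$-Lipschitz. An estimator $\widehat g$ based on $n$ independent copies of $(Y,\Delta,Z)$ has risk

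$$R_n(\widehat g)=\sup_{P\in\mathcal P(\Theta_0,L)}E\{\mathrm{CON}^*-\mathrm{CON}(\widehat g)\}.$$

We call $\widehat g$ *polynomial-time* if a randomized algorithm computes $\widehat g(z)$ from the sample and $z$ in time polynomial in $n$. The algorithm reads real numbers digit by digit and uses the same random seed for all $z$. The form of $\widehat g$ is unrestricted.

Our upper bounds come from a simple tree.

**Algorithm 1: A tree with ordered terminal nodes**

1. Split $[0,1]^p$ dyadically into $M$ equal cubes $\tau_1,\dots,\tau_M$.
2. For each pair of nodes, compute
$$\widehat D_{jk}=\frac1{n(n-1)}\sum_{i\ne l}I(Z_i\in\tau_j,Z_l\in\tau_k)\{\Delta_iI(Y_i<Y_l)-\Delta_lI(Y_l<Y_i)\}.$$
3. Choose an ordering $\pi$ of the nodes that maximizes, exactly or approximately, $\widehat V_\pi=2\sum_{j\text{ before }k}\widehat D_{jk}$.
4. Assign decreasing scores to the nodes in that order.

### 4.2 Rates of convergence

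The randomized exponential time hypothesis states that no randomized algorithm decides 3SAT with $N$ variables in time $2^{o(N)}$ (Impagliazzo and Paturi, 2001; Dell et al., 2014).

**Theorem 2 (Statistical and computational rates).** *Assume (A1)–(A4).*

*(a) For every $\Theta_0$ and $L$, Algorithm 1 with exact maximization attains $R_n=O(n^{-1/(p+2)})$. With a smaller $M$, it is polynomial-time and attains $R_n=O\{(\log n)^{-1/p}\}$.*

*(b) If the model is transitive, a polynomial-time version of Algorithm 1 attains $R_n=O(n^{-1/(p+2)}\log^2n)$.*

*(c) If the model is intransitive, there are $\Theta_0$ and $L$ for which the following hold.*

- *Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time estimator has $R_n=O(n^{-c})$ for any $c>0$.*
- *Under the randomized exponential time hypothesis, no polynomial-time estimator has $R_n=O\{(\log n)^{-c_0}\}$, where $c_0$ is an absolute constant.*

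*Both statements hold even if $Z$ is known to be uniform and $\theta(z)$ depends on one coordinate only. If $A$ is real analytic, $\Theta_0$ may be any closed ball in $\Theta$ and $L$ any positive number.*

Some complexity assumption is unavoidable in (c). If $\mathrm P=\mathrm{NP}$, exact maximization in Algorithm 1 takes polynomial time.

## 5. Application to standard survival models

**Proposition 2 (Classification of standard models).** *The following models satisfy (A1)–(A3), and $A$ is real analytic in each.*

*(a) The Cox model with time-varying coefficients,*
$$\lambda(t\mid\theta)=\lambda_0(t)\exp\{a+\xi^\top\beta(t)\},\qquad \xi\in\mathbb R^{d-1},$$
*where $\lambda_0$ is positive and continuous and $\beta$ is continuously differentiable on $[0,s]$. This model is transitive if and only if $\beta$ is constant.*

*(b) The Weibull, log-normal and log-logistic models $\log T=-a+\xi\varepsilon$ with $\xi>0$. If $G(s)>0$, these models are intransitive.*

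Theorem 1 and Proposition 2(a) answer the question of Sun et al. (2020) within this Cox family. Unless $\mathrm P=\mathrm{NP}$, *an efficient general method for maximizing the C-index exists if and only if the hazards are proportional.* The ball in Theorems 1 and 2 may be centered at a point with $\xi=0$, so restricting the size of the time-varying effect does not help.

**Remark 2.** Crossing survival curves do not by themselves cause hardness. Uncensored log-normal times are correctly ordered by their medians, whatever their shapes. Part (b) shows that ending follow-up at a fixed time destroys this property.

## 6. Discussion

We have shown that a smooth survival model with a free intercept either has one explicit score that is optimal for the C-index in every population, or admits no efficient maximization. In the second case, no surrogate loss, ensemble or network trained in polynomial time has a polynomial worst-case rate, unless $\mathrm{NP}=\mathrm{RP}$. The obstacle is the requirement of one ranking for the whole follow-up period. ICON lets the ranking change with time, and in every model of Section 5 its maximizer is the explicitly given hazard. This is a computational reason to prefer the criterion of Sun et al. (2020).

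The lower bounds are asymptotic and concern the worst case. They do not say that simple scores lose much concordance in a typical study. We have not optimized $c_0$, and the exact power of $\log n$ attainable in polynomial time remains open.

## References

Chen, Y., Jia, Z., Mercola, D., and Xie, X. (2013). A gradient boosting algorithm for survival analysis via direct optimization of concordance index. *Computational and Mathematical Methods in Medicine*, 873595.

Clémençon, S. and Achab, M. (2017). Ranking data with continuous labels through oriented recursive partitions. *Advances in Neural Information Processing Systems* **30**.

de Berg, M. and Khosravi, A. (2012). Optimal binary space partitions for segments in the plane. *International Journal of Computational Geometry & Applications* **22**, 187–205.

Dell, H., Husfeldt, T., Marx, D., Taslaman, N., and Wahlén, M. (2014). Exponential time complexity of the permanent and the Tutte polynomial. *ACM Transactions on Algorithms* **10**, article 21.

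Duchi, J. C., Mackey, L., and Jordan, M. I. (2013). The asymptotics of ranking algorithms. *The Annals of Statistics* **41**, 2292–2323.

Even, G., Naor, J., Schieber, B., and Sudan, M. (1998). Approximating minimum feedback sets and multicuts in directed graphs. *Algorithmica* **20**, 151–174.

Gandy, A. and Matcham, T. J. (2022). A proper concordance index for time-varying risk. arXiv:2208.03213.

Harrell, F. E., Califf, R. M., Pryor, D. B., Lee, K. L., and Rosati, R. A. (1982). Evaluating the yield of medical tests. *Journal of the American Medical Association* **247**, 2543–2546.

Held, M. and Karp, R. M. (1962). A dynamic programming approach to sequencing problems. *Journal of the Society for Industrial and Applied Mathematics* **10**, 196–210.

Impagliazzo, R. and Paturi, R. (2001). On the complexity of k-SAT. *Journal of Computer and System Sciences* **62**, 367–375.

Karp, R. M. (1972). Reducibility among combinatorial problems. In *Complexity of Computer Computations*, 85–103. New York: Plenum.

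Mayr, A. and Schmid, M. (2014). Boosting the concordance index for survival data. *PLoS ONE* **9**, e84483.

Nowak-Vila, A., Elgui, K., and Robin, G. (2023). A statistical learning take on the concordance index for survival analysis. *AISTATS*. arXiv:2302.12059.

Samuelson, P. A. (1950). The problem of integrability in utility theory. *Economica* **17**, 355–385.

Schmid, M., Wright, M. N., and Ziegler, A. (2016). On the use of Harrell's C for clinical risk prediction via random survival forests. *Expert Systems with Applications* **63**, 450–459.

Steinhaus, H. and Trybuła, S. (1959). On a paradox in applied probabilities. *Bulletin de l'Académie Polonaise des Sciences* **7**, 67–69.

Sun, Y., Chiou, S. H., and Wang, M.-C. (2020). ROC-guided survival trees and ensembles. *Biometrics* **76**, 1177–1189. arXiv:1809.05627.

Uematsu, K. and Lee, Y. (2015). Statistical optimality in multipartite ranking and ordinal regression. *IEEE Transactions on Pattern Analysis and Machine Intelligence* **37**, 1080–1094.

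Uno, H., Cai, T., Pencina, M. J., D'Agostino, R. B., and Wei, L. J. (2011). On the C-statistics for evaluating overall adequacy of risk prediction procedures with censored survival data. *Statistics in Medicine* **30**, 1105–1117.

## Supporting Information

### S1. Proof of Proposition 1

Statement 3 clearly implies statement 1.

Suppose statement 2 fails at $\theta^+,\theta^-$. Choose $r$ with
$$\nabla A(\theta^+,\theta^+)\cdot r<0<\nabla A(\theta^+,\theta^-)\cdot r.$$
For small $t>0$, the point $\theta=\theta^++tr$ satisfies $A(\theta^+,\theta)>0$ and $A(\theta,\theta^-)>0$. Raising the intercept of $\theta^-$ slightly preserves both inequalities and makes $A(\theta^-,\theta^+)>0$. This is a cycle, so statement 1 implies statement 2.

It remains to derive statement 3 from statement 2. Put $v(\theta)=-\nabla_\xi A(\theta,\theta)/\partial_aA(\theta,\theta)$, which is continuously differentiable. By the implicit function theorem, statement 2 is equivalent to

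$$\nabla_\xi m(\theta,\xi)=v\{m(\theta,\xi),\xi\}\quad\text{for all }\theta,\xi.\tag{2}$$

Along any segment in $\Xi$, the functions $m(\theta,\cdot)$ and $m(\theta',\cdot)$ then solve the same ordinary differential equation, which has a locally Lipschitz right side. By uniqueness, they are either identical or nowhere equal. Hence $m(\theta,\xi)-m(\theta',\xi)$ has the same sign for all $\xi$.

Take $\xi$ to be the shape of $\theta$. Then $m(\theta,\xi)$ is the intercept of $\theta$, so by (A2) this sign is that of $A(\theta,\theta')$. Taking $\xi=\xi_0$ gives statement 3.

Finally, suppose $A$ is analytic and the model is intransitive. The difference of the two sides of (2) is analytic on the connected set $\Theta\times\Xi$ and is not identically zero. It is therefore nonzero on a dense set. Choose $(\theta,\xi)$ in this set with $\theta$ close to the center of the ball and $\xi$ close to the shape of the center. Then $\theta^-=\theta$ and $\theta^+=(m(\theta,\xi),\xi)$ lie in the ball and violate statement 2. ∎

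### S2. Encoding a formula in a population

We use the following theorem of de Berg and Khosravi (2012). Satisfiability is NP-complete for formulas in which each clause has at most three literals, all positive or all negative, given with a rectilinear drawing without crossings that has the variables on a line, the positive clauses above it and the negative clauses below it.

Number the variables $1,\dots,N$ along the line, and identify each clause with its set of variables. The clauses of each sign are then *nonalternating*: there are no $i<j<k<l$ with $i,k$ in one clause and $j,l$ in another. By adding unused variables, we may assume that $N$ is large and that there are at most $N$ clauses. Constants in $O(\cdot)$ do not depend on the formula.

The first lemma uses the standard device of lifting points to a parabola.

**Lemma 1.** *Consider a nonalternating family of at most $N$ nonempty sets $K\subset\{1,\dots,N\}$, each of size at most three. One can compute in polynomial time an integer function $h$ and integer polynomials $Q_K(i)=-\gamma_Ki^2+\rho_Ki+\nu_K$ such that*

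$$h(i)+Q_K(i)=0\quad(i\in K),\qquad h(i)+Q_K(i)\le-1\quad(i\notin K).$$

*Moreover, $1\le\gamma_K\le7N$, $\rho_K=O(N^2)$, and $h(i)$ and $\nu_K$ are $O(N^3)$.*

*Proof.* Let $\mathcal E$ consist of the pairs $j<k$ that lie in a common set, together with $(j,j)$ for each singleton $\{j\}$. Then $|\mathcal E|\le3N$. For $f=(j,k)\in\mathcal E$, put $\ell_f(i)=(i-j)(i-k)$.

No $\ell_f$ takes both signs on a set $K$. This follows from $|K|\le3$ if $f$ comes from $K$, and from nonalternation otherwise. Let $\sigma_{fK}$ be the nonzero sign that $\ell_f$ takes on $K$, or $0$ if $\ell_f$ vanishes on $K$. Define

$$h(i)=(3N+1)i^2-\sum_f|\ell_f(i)|,\qquad Q_K(i)=\sum_f\sigma_{fK}\ell_f(i)-(3N+1)i^2.$$

The size bounds are immediate. Every term of $h+Q_K=\sum_f(\sigma_{fK}\ell_f-|\ell_f|)$ is a nonpositive integer and vanishes on $K$.

Let $i\notin K$. If $|K|\le2$, the pair coming from $K$ has $\sigma_{fK}=0$ and contributes a negative term. If $K=\{j<k<l\}$, a negative term comes from $(j,k)$ when $j<i<k$, from $(k,l)$ when $k<i<l$, and from $(j,l)$ otherwise. ∎

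For an ordering $\pi$ of the types of a finite population, highest risk first, (1) gives
$$V_\pi=2\sum_{j\text{ before }k}\mu_j\mu_kA(\theta_j,\theta_k).$$

**Lemma 2.** *Suppose $\theta^+,\theta^-$ violate statement 2 of Proposition 1. To each formula one can associate a finite population with at most $3N$ types, and a polynomial-time map from orderings to truth assignments, with the following properties.*

1. *Each $\theta_j$ is within $O(N^{-32})$ of $\theta^+$ or $\theta^-$.*
2. *If the formula is satisfiable but the assignment of $\pi$ does not satisfy it, then $V_\pi\le\max_{\pi'}V_{\pi'}-c_1N^{-59}$, where $c_1>0$ does not depend on the formula.*
3. *The population belongs to a list of candidates that can be computed in polynomial time.*

*Proof.* Set $\delta=N^{-10}$, $\eta=N^{-14}$ and $\zeta=N^{-42}$.

*Step 1: The population.* Apply Lemma 1 separately to the positive and negative clauses, obtaining $h^+$, $h^-$ and the polynomials $Q_K$. Put $q_0=0$ and

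$$q_i=h^+(i)-h^-(i)-q_{i-1},\qquad u_i=1+\delta\{h^+(i)-q_{i-1}\},\qquad v_i=1+\delta\{h^-(i)+q_{i-1}\}.$$

Then $q_i=O(N^4)$, and $u_i$ and $v_i$ are $1+O(N^{-6})$. For a clause $K$, let
$$x_K=\frac{\rho_K}{2\gamma_K},\qquad y_K=\pm\frac1{\gamma_K\delta},$$
where the sign is that of the clause.

Write $\alpha_{+-}=\partial_aA(\theta^+,\theta^-)$, and similarly $\alpha_{++},\alpha_{-+},\alpha_{--}$. All four are positive. Let $\varrho=\alpha_{++}/\alpha_{+-}$ and $e=(1,0,\dots,0)$. By linear independence, we can solve

$$\nabla A(\theta^+,\theta^+)\cdot r_K=-\varrho(x_K+y_K),\qquad \nabla A(\theta^+,\theta^-)\cdot r_K=-(x_K-y_K),$$

with $r_K$ a linear combination of two fixed vectors dual to the gradients. Thus $|r_K|=O(N^{10})$.

There are two *variable types* $i^+,i^-$ for each variable, and one type for each clause:

| Type $j$ | Base point $o_j$ | Direction $r_j$ | Weight $w_j$ |
|---|---|---|---|
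| $i^+$ | $\theta^+$ | $-ie/\alpha_{+-}$ | $u_i/\varrho$ |
| $i^-$ | $\theta^-$ | $-ie/\alpha_{-+}$ | $v_i$ |
| $K$ | $\theta^+$ | $r_K$ | $\eta$ |

Set $\theta_j=o_j+\zeta r_j$ and $\mu_j=w_j/W$, where $W=\sum_jw_j\asymp N$. Property 1 follows. An ordering declares variable $i$ true when $i^+$ precedes $i^-$.

*Step 2: Linearization.* The function $A$ is antisymmetric and vanishes at every pair of base points. Taylor's theorem gives $A(\theta_j,\theta_k)=\zeta B(j,k)+O(N^{-64})$, where

$$B(j,k)=\nabla A(o_j,o_k)\cdot r_j-\nabla A(o_k,o_j)\cdot r_k=O(N^{10}).$$

Consequently,

$$V_\pi=2\zeta W^{-2}U_\pi+O(N^{-64}),\qquad U_\pi=\sum_{j\text{ before }k}w_jw_kB(j,k).\tag{3}$$

Substituting the directions gives

$$B(i^+,l^+)=\varrho(l-i),\qquad B(i^-,l^-)=\frac{\alpha_{--}}{\alpha_{-+}}(l-i),\qquad B(i^+,l^-)=B(i^-,l^+)=l-i,$$

$$w_{i^+}B(i^+,K)=u_i(x_K+y_K-i),\qquad w_{i^-}B(i^-,K)=v_i(x_K-y_K-i).$$

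Call an ordering *regular* if $i^\pm$ precede $l^\pm$ whenever $i<l$. The pairs of variable types contribute the same amount $U_0$ to every regular ordering, because $B(i^+,i^-)=0$. In any other ordering they contribute at most $U_0-c_2$, for a constant $c_2>0$.

*Step 3: The position of a clause.* For a set $J$ of variable types, put $\Phi_K(J)=\sum_{j\in J}w_jB(j,K)=O(N^{11})$. Suppose $J$ is the set of variable types preceding $K$. Then the pairs formed by $K$ and a variable type contribute

$$\eta\{2\Phi_K(J)-\Phi_K(\text{all})\}\tag{4}$$

to $U_\pi$.

In a regular ordering, $J$ is one of the sets
$$J_i^0=\{l^\pm:l\le i\},\qquad J_i^+=J_{i-1}^0\cup\{i^+\},\qquad J_i^-=J_{i-1}^0\cup\{i^-\}.$$
The set $J_i^+$ is available exactly when variable $i$ is true, and $J_i^-$ exactly when it is false.

Let $X(J)=\sum_{i^+\in J}u_i-\sum_{i^-\in J}v_i$. Induction on $i$ shows that

$$X(J_i^0)=\delta q_i,\qquad X(J_i^+)=1+\delta h^+(i),\qquad X(J_i^-)=-1-\delta h^-(i).$$

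We also have

$$\Phi_K(J)=y_KX(J)+\sum_{i^+\in J}u_i(x_K-i)+\sum_{i^-\in J}v_i(x_K-i).$$

The last two sums are always $O(N^3)$. For $J=J_i^\pm$, their total is $(2i-1)x_K-i^2+O(N^{-3})$.

If $K$ is a positive clause, it follows that

$$\Phi_K(J_i^+)=H_K+\frac{h^+(i)+Q_K(i)}{\gamma_K}+O(N^{-3}),\qquad H_K=\frac1{\gamma_K\delta}-x_K-\frac{\nu_K}{\gamma_K}.$$

Here $N^9/8\le H_K=O(N^{10})$, whereas $\Phi_K(J_i^0)$ and $\Phi_K(J_i^-)$ are at most $O(N^4)$. The same statements hold for a negative clause, with $+$ and $-$ exchanged. By Lemma 1, the maximum of $\Phi_K$ over the available sets is

$$\begin{cases}H_K+O(N^{-3})&\text{if the assignment satisfies }K,\\ \text{at most }H_K-1/(7N)+O(N^{-3})&\text{otherwise.}\end{cases}\tag{5}$$

*Step 4: The gap.* Put
$$U^\circ=U_0+\eta\sum_K\{2H_K-\Phi_K(\text{all})\}=U_0+O(N^{-2}).$$
The pairs of clauses contribute $O(\eta^2N^{12})=O(\eta N^{-2})$ to any ordering. Once the variable types are ordered, the clauses can be positioned independently of each other. By (4) and (5):

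- If the formula is satisfiable, some regular ordering has $U_\pi\ge U^\circ-O(\eta N^{-2})$.
- A regular ordering whose assignment violates a clause has $U_\pi\le U^\circ-2\eta/(7N)+O(\eta N^{-2})$.
- An ordering that is not regular has $U_\pi\le U^\circ-c_2+O(N^{-2})$, since the terms (4) sum to $O(N^{-2})$.

For large $N$, the gap in $U$ is at least $N^{-15}/4$. By (3), the gap in $V$ is at least a constant multiple of $\zeta N^{-17}=N^{-59}$. This proves property 2.

*Step 5: Rounding.* Apart from explicit rational numbers, the construction involves finitely many real constants that do not depend on the formula. They are $\varrho$, $1/\varrho$, $1/\alpha_{+-}$, $1/\alpha_{-+}$, and the coordinates of $\theta^\pm$ and of the two dual vectors.

Rounding them to multiples of $N^{-64}$ changes each $\theta_j$ and each $V_\pi$ by $O(N^{-64})$, so properties 1 and 2 persist. The constants lie in a fixed bounded box, which contains polynomially many such multiples. Listing all of them gives property 3, and the constants need not be computable. ∎

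### S3. Proof of Theorem 1

In (a), the integrand in (1) is at most $|A|$ for every score. By Proposition 1, it equals $|A|$ for $g^*$.

For (b), suppose such an algorithm exists. Proposition 1 supplies a pair $\theta^+,\theta^-$, which may be taken in the interior of the prescribed ball when $A$ is analytic. Given a formula, run the algorithm with $\epsilon=N^{-60}$ on each candidate from Lemma 2, stopping it at its polynomial time bound.

Break the ties in each returned score by increasing type index, and then by decreasing type index. The two resulting values of $V_\pi$ average to $V(g)$. Test the assignments of both orderings.

For the correct candidate, (1) gives $V^*-V(g)\le2N^{-60}$, so one of the two orderings is within $2N^{-60}$ of optimal. If the formula is satisfiable, Lemma 2 shows that its assignment satisfies the formula. This decides an NP-complete problem in polynomial time. ∎

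### S4. Proof of Theorem 2

**Parts (a) and (b).** By (A1), $\kappa$ is bounded away from zero on $\mathcal P(\Theta_0,L)$, so it suffices to bound $V^*-V(\widehat g)$. Let $z_j$ be the center of $\tau_j$, and put

$$\mu_j=P(Z\in\tau_j),\qquad D_{jk}=\mu_j\mu_kA\{\theta(z_j),\theta(z_k)\},\qquad V^\circ_\pi=2\sum_{j\text{ before }k}D_{jk}.$$

Replacing $\theta(z)$ by $\theta(z_j)$ on each $\tau_j$ changes every $V(g)$ by $O(M^{-1/p})$. After this replacement, draw one covariate value independently from each node of positive probability, and order the nodes by their scores, breaking ties at random. The mean of $V^\circ_\pi$ is then $V(g)$. Hence
$$V^*\le\max_\pi V_\pi^\circ+O(M^{-1/p}).$$

Let $\mathcal D=\sum_{j,k}|\widehat D_{jk}-D_{jk}|$. The biases of the terms sum to $O(M^{-1/p})$. Counting pairs of observations that share an index gives

$$\operatorname{var}(\widehat D_{jk})=O\{\mu_j\mu_k(\mu_j+\mu_k)/n+\mu_j\mu_k/n^2\}.$$

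Since $\sum_j\mu_j^{1/2}\le M^{1/2}$, we obtain $E\mathcal D=O\{M^{-1/p}+(M/n)^{1/2}\}$ for $M\le n$. For the chosen ordering $\widehat\pi$,

$$V^*-V(\widehat g)\le\max_\pi\widehat V_\pi-\widehat V_{\widehat\pi}+2\mathcal D+O(M^{-1/p}).\tag{6}$$

Exact maximization with $M\asymp n^{p/(p+2)}$ gives the first rate in (a). Exact maximization takes $O(M^22^M)$ operations by dynamic programming over subsets (Held and Karp, 1962). Taking $M\asymp\log n$ therefore gives the second rate in polynomial time.

For (b), give the arc $j\to k$ the weight $\max(\widehat D_{jk},0)$. Let $\mathrm{back}(\pi)$ be the total weight of the arcs that point backward in $\pi$. Then $\widehat V_\pi$ equals a constant minus $4\,\mathrm{back}(\pi)$.

Order the nodes by decreasing $g^*\{\theta(z_j)\}$. Every backward arc then has $D_{jk}\le0$, so $\min_\pi\mathrm{back}(\pi)\le\mathcal D$. Even et al. (1998) give a polynomial-time algorithm that approximates the minimum weight of a feedback arc set within a factor $O(\log M\log\log M)$. With this algorithm, the right side of (6) is $O(\mathcal D\log^2M+M^{-1/p})$. Taking $M\asymp n^{p/(p+2)}$ proves (b).

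By the Hölder condition in (A4), $O(\log n)$ digits determine all the comparisons in $\widehat D_{jk}$, except with probability $O(1/n)$. Reading only these digits does not affect the rates.

**Part (c).** We embed the population of Lemma 2 in a regression function of the first coordinate of a uniform $Z$.

*The regression function.* Choose a rational $a^*$ such that $A\{(a^*,\xi),\theta^\pm\}>0$ for every $\xi$ on the segment joining the shapes of $\theta^+$ and $\theta^-$. This is possible by (A2) and the continuity of $m$. The value $a^*$ exceeds the intercepts of both points.

Give each type $j$ an interval of length $\mu_j/2$, called a plateau, on which $\theta(z)=\theta_j$. Place the types with base point $\theta^+$ at the left end of $[0,1]$ and the others at the right end. Within each group, join consecutive plateaus by linear ramps of length $N^{-31}$. The slopes of the ramps are $O(1/N)$.

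The interval left between the two groups has length at least $3/7$. On its first third, raise the intercept linearly to $a^*$. On its second third, change the shape linearly to that of the first plateau on the right. On its last third, lower the intercept linearly to the value on that plateau.

The resulting functions belong to one class $\mathcal P(\Theta_0,L)$ for all large $N$. If $A$ is analytic, Proposition 1 lets us take $\theta^\pm$ arbitrarily close to any given point, and $a^*$ arbitrarily close to its intercept. The range of $\theta(\cdot)$ then lies in any prescribed ball, and its Lipschitz constant is as small as desired.

*Only the plateaus matter.* Let $\mathcal U$ be the union of the plateaus, and consider $A\{\theta(z),\theta(z')\}$ for $z\notin\mathcal U$ and $z'\in\mathcal U$.

- On the ramps, which have total length $O(N^{-30})$, it is $O(N^{-32})$.
- On the middle third, it is positive by the choice of $a^*$.
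- On the outer thirds, (A2) shows that it is at least $c_3t-O(N^{-32})$, where $t$ is the distance to the adjacent plateau and $c_3>0$ is a constant.

Its negative part therefore has integral $O(N^{-62})$.

Given a score $g$, define $g'$ as follows. It preserves the order of $g$ outside $\mathcal U$, ranks all those points above $\mathcal U$, and ranks the plateaus in an optimal order. Comparing $g$ with $g'$ gives

$$V^*-V(g)\ge\tfrac14\max_\pi V_\pi-V_{\mathcal U}(g)-O(N^{-62}),$$

where $V_{\mathcal U}(g)$ is the part of $V(g)$ that comes from pairs in $\mathcal U$.

Draw one point uniformly from each plateau, with the other coordinates uniform. Order the types by the scores of these points, breaking ties at random. This random ordering satisfies $EV_\pi=4V_{\mathcal U}(g)$. By (1), Lemma 2 and Markov's inequality, for a satisfiable formula,

$$P(\pi\text{ does not give a satisfying assignment})\le\frac{8\{\mathrm{CON}^*-\mathrm{CON}(g)\}+O(N^{-62})}{c_1N^{-59}}.\tag{7}$$

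*The reduction.* Suppose a polynomial-time estimator has $R_n\le N^{-60}$ at sample size $n$. It reads only polynomially many digits of the data. The function $\theta(\cdot)$ is piecewise linear with rational coefficients. By (A4), those digits can be simulated in time polynomial in $n$ and $N$, with total variation error at most $1/10$.

For each candidate population, simulate a sample, evaluate $\widehat g$ at the drawn points, and test the resulting assignment. By (7), this finds a satisfying assignment with probability at least $2/3$ whenever one exists. The total time is polynomial in $n$ and $N$.

If $R_n=O(n^{-c})$, take $n=N^{\lceil61/c\rceil}$. This gives $\mathrm{NP}=\mathrm{RP}$.

For the second statement, note that by NP-completeness a 3SAT instance with $N_0$ variables reduces to one of our formulas with $N\le N_0^k$, for an absolute constant $k$. Put $c_0=122k$. If $R_n=O\{(\log n)^{-c_0}\}$, take $\log_2n=\lceil N^{61/c_0}\rceil$. The procedure then decides 3SAT in randomized time $2^{O(\sqrt{N_0})}$, contrary to the hypothesis. ∎

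### S5. Proof of Proposition 2

**Regularity.** In each model,
$$b(\theta,\theta')=\int_0^sG(t)^2S(t\mid\theta')\,dF(t\mid\theta)$$
is positive. The integrand extends holomorphically to a complex neighborhood of any $(\theta,\theta')$, with an integrable bound. Hence $b$ and $A$ are real analytic.

Next, $A(\theta,\theta')=E_\theta\psi(T)$, where
$$\psi(t)=G(t)^2S(t\mid\theta')-\int_0^tG^2\,dF(\cdot\mid\theta').$$
This function is nonincreasing, starts at $1$, and is a negative constant for $t>s$. Therefore

$$A(\theta,\theta')=1-\int_{(0,s]}S(t\mid\theta)\,\omega(dt),$$

where $\omega=-d\psi$ is a finite positive measure of mass greater than one. In each model, $S(t\mid\theta)$ decreases from $1$ to $0$ as $a$ increases, and its derivative in $a$ is negative and bounded. Conditions (A2) and (A3) follow.

**Part (a).** If $\beta$ is constant, then $A(\theta,\theta')$ has the sign of $(a+\xi^\top\beta)-(a'+\xi'^\top\beta)$, and the model is transitive.

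Now let $\beta$ be nonconstant. We first find a cycle of uncensored Weibull laws, and then show that the model approximates it.

Let $W_k$ be Weibull with shape $k$ and median $1$, so that $P(W_k>t)=2^{-t^k}$. Since $\Gamma(5/4)<0.91<(\log2)^{1/4}$,
$$EW_4=\Gamma(5/4)/(\log2)^{1/4}<1.$$
For independent variables, Jensen's inequality gives

$$P(W_4<W_1)=E\,2^{-W_4}\ge2^{-EW_4}>1/2.$$

For small $\epsilon>0$, each of the events

$$(1+2\epsilon)W_4<W_1,\qquad W_1<1+\epsilon,\qquad 1+\epsilon<(1+2\epsilon)W_4$$

therefore has probability greater than $1/2$. Replacing the constant $1+\epsilon$ by $(1+\epsilon)W_k$ with $k$ large gives a cycle of three Weibull laws.

By varying one coordinate of $\xi$ and changing its sign if necessary, we may assume that $\beta$ is scalar and $\max\beta>\beta(0)$. By Sard's theorem, almost every level in $(\beta(0),\max\beta)$ is a regular value of $\beta$. The first times at which $\beta$ reaches these levels are distinct and uncountable. One of them, $t_0\in(0,s)$, is therefore a continuity point of $G$.

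At this point $\beta'(t_0)>0$, and $\beta(t)<\beta(t_0)$ for $t<t_0$. It follows that $\beta(t)-\beta(t_0)\le-c_4(t_0-t)$ on $[0,t_0]$ for some $c_4>0$.

Fix $c,k>0$. For large $\ell$, take $\xi=k\ell/\beta'(t_0)$ and choose $a$ so that $\lambda(t_0\mid\theta)=ck\ell$. The cumulative hazard at $t_0+u/\ell$ is

$$ck\int_{-\ell t_0}^{u}\frac{\lambda_0(t_0+x/\ell)}{\lambda_0(t_0)}\exp\left[\frac{k\ell\{\beta(t_0+x/\ell)-\beta(t_0)\}}{\beta'(t_0)}\right]dx.$$

By dominated convergence, it tends to $ce^{ku}$. Thus $\exp\{\ell(T-t_0)\}$ converges in distribution to the Weibull law with cumulative hazard $ct^k$.

For two such sequences with the same $\ell$ and limits $W,W'$,
$$A\to G(t_0)^2\{P(W<W')-P(W'<W)\}.$$
The Weibull cycle therefore gives a cycle in the model for large $\ell$.

**Part (b).** Fix $u,v\in(0,1)$. Let the shape of $\theta_1$ tend to infinity with $F(s\mid\theta_1)=u$. Its failures before $s$ then concentrate at time $0$. Let the shape of $\theta_3$ tend to zero with $F(s\mid\theta_3)=v$. Its failures before $s$ concentrate just below $s$.

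For a fixed $\theta_2$, put $w=F(s\mid\theta_2)$ and $q=\int_0^sG^2\,dF(\cdot\mid\theta_2)>0$. Since $G$ is left-continuous,

$$A(\theta_1,\theta_2)\to u-(1-u)q,$$
$$A(\theta_2,\theta_3)\to q-(1-w)G(s)^2v,$$
$$A(\theta_3,\theta_1)\to(1-u)G(s)^2v-u.$$

Choose the intercept of $\theta_2$ so low that $q/(1-w)<G(s)^2$. We can then choose $u,v\in(0,1)$ with

$$q<\frac u{1-u}<G(s)^2v<\frac q{1-w}.$$

All three limits are positive, so the model is intransitive. ∎
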